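\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\kk}{\Bbbk}
\newcommand{\Vect}{{\sf Vec}_{\kk}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ev}{\textnormal{ev}}
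\newcommand{\coev}{\textnormal{coev}}
\newcommand{\gr}{\textnormal{gr}}
\newcommand{\id}{\textnormal{id}}

\begin{document}

\title[Lifting Frobenius forms along filtrations]
{Lifting Frobenius forms along filtrations in monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Walton and Yadav: in an abelian, rigid monoidal category, a connected algebra with a finite monic filtration is Frobenius if its associated graded algebra is. We compare homogeneous components in the Frobenius law of the graded algebra, write down a form on the filtered algebra, and check nondegeneracy by a single induction. The proof uses neither ideals nor a category of filtered objects, and it needs no assumption on the unit object. As an application of the method, we remove the connectedness hypothesis, which answers a question of Walton and Yadav.
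\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction} \label{sec:intro}

This note concerns the passage of the Frobenius property from the associated graded algebra $\gr(A)$ to a filtered algebra $A$ in a monoidal category $(\C,\otimes,\unit)$. Filtrations are increasing and start in degree $0$, and $A$ is called {\it connected} when its degree $0$ term is $\unit$. For the category $\Vect$ of finite-dimensional vector spaces over a field $\kk$, the passage was established by Bongale, first for connected algebras \cite[Theorem~2]{Bon67} and then in general \cite{Bon68}. Walton and Yadav extended the first of these results to monoidal categories \cite[Theorem~6.5]{WY}. Our goal is a short proof of their theorem, which reads as follows.

\begin{theorem}[Theorem~\ref{thm:main}] \label{thm:main-intro}
In an abelian, rigid monoidal category, every connected algebra $A$ with a finite monic filtration is Frobenius, provided that $\gr(A)$ is Frobenius.
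\end{theorem}

The Frobenius structure on $\gr(A)$ is not assumed to respect the grading. The category need not be linear or braided, its objects need not have finite length, and $\unit$ need not be simple.

\smallskip

The only earlier proof that we know of in this setting is the one in \cite{WY}. It builds a monoidal category of filtered objects by Day convolution, shows that $\gr$ is a monoidal functor on it, and characterizes Frobenius algebras by ideals and weak ideals. It then filters an ideal of $A$ by iterated pullbacks, shows that the result is a filtered ideal, and compares this with its associated graded object by a diagram chase.

We need none of these constructions. The homogeneous components of the Frobenius law of $\gr(A)$ yield two identities and a family of orthogonal idempotents in $\End(\unit)$ [Lemma~\ref{lem:graded}]. The idempotents give a formula for a form $\nu:A\to\unit$. The identities show that a morphism into $A$ that pairs trivially under $\nu$ has no leading term, and so is zero [Theorem~\ref{thm:main}]. Beyond basic facts on duals, the one result quoted is the equivalence of two standard definitions of a Frobenius algebra [Proposition~\ref{prop:FS}]. The idempotents also cover a case that the argument of \cite{WY} misses: when $\unit$ is decomposable, there may be no Frobenius form that factors through the top quotient of $A$ [Example~\ref{ex:unit}].

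\smallskip

Several ingredients are not new. Lifting a top-degree form and testing it on leading terms is the classical method over a field. It goes back to Bongale, whose papers we know through \cite{WY} and \cite[Section~3.5.7]{TS}, and Launois and Topley use it for Frobenius extensions \cite{LT}. Homogeneous Frobenius forms over a field are studied in \cite{DNN}. Components of the copairing appear in the proof of \cite[Lemma~6.3]{WY}, and our Lemma~\ref{lem:criterion} is an ideal-free variant of one implication in \cite[Theorem~5.3]{WY}. What we add is Lemma~\ref{lem:graded} and its direct use on $A$.

\smallskip

Finally, \cite[Question~6.6]{WY} asks whether connectedness is needed in Theorem~\ref{thm:main-intro}. A variation of our argument shows that it is not.

\begin{theorem}[Theorem~\ref{thm:general}] \label{thm:general-intro}
Theorem~\ref{thm:main-intro} remains true without the word ``connected''.
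\end{theorem}

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:main} proves Theorem~\ref{thm:main-intro}. Section~\ref{sec:general} proves Theorem~\ref{thm:general-intro}; nothing in it is used earlier.


\section{Algebraic structures in monoidal categories} \label{sec:prelim}

In this section, we recall filtered algebras [Section~\ref{sec:filt}] and record a test for the Frobenius property [Section~\ref{sec:forms}]. Our conventions on duals are those of \cite[Section~2.10]{EGNO}.

\begin{hypothesis}
Throughout, $\C$ is an abelian, rigid monoidal category, which we take to be strict.
\end{hypothesis}

Tensoring with an object on either side has both adjoints, so it is exact. For $e\in\End(\unit)$ and $h:X\to Y$, the interchange law gives
\[
e\otimes h=(e\otimes\id_Y)\,h=h\,(e\otimes\id_X),
\qquad\text{and}\qquad
e\otimes h=e\,h=h\otimes e \;\text{ if } Y=\unit.
\]
In particular, $\End(\unit)$ is commutative. We use these rules freely.

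\subsection{Filtered and graded algebras} \label{sec:filt}

\begin{definition}[$F_i$, $B_i$, $\pi_i$, $\mu$] \label{def:filt}
Take an algebra $(A,m,u)$ in $\C$.
\begin{enumerate}
\item A {\it finite monic filtration} of $A$ is a chain of subobjects $F_0\subseteq\dots\subseteq F_n=A$ such that $u$ factors through $F_0$ and $m$ restricts to morphisms $m_{i,j}:F_i\otimes F_j\to F_{i+j}$. Here $F_i:=0$ for $i<0$, and $F_i:=A$ for $i>n$.

\smallskip

\item Let $\pi_i:F_i\to B_i:=F_i/F_{i-1}$ be the quotient map. The {\it associated graded algebra} $\gr(A)$ is $B=\bigoplus_{i=0}^nB_i$, with unit $u:\unit\to F_0=B_0$, and with multiplication $\mu$ whose components $\mu_{i,j}:B_i\otimes B_j\to B_{i+j}$ are determined by
\begin{equation} \label{eq:mu}
\mu_{i,j}\,(\pi_i\otimes\pi_j)=\pi_{i+j}\,m_{i,j}.
\end{equation}

\item We call $A$ and $B$ {\it connected} if $F_0=\unit$.
\end{enumerate}
\end{definition}

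The morphism $\mu_{i,j}$ exists because $\otimes$ is exact and $m$ sends both $F_{i-1}\otimes F_j$ and $F_i\otimes F_{j-1}$ into $F_{i+j-1}$. The algebra axioms descend along the epimorphisms $\pi_i$. In the connected case, $m_{0,0}\,u=\id_\unit$ in the commutative ring $\End(\unit)$, so $u:\unit\to F_0$ is invertible. We then identify $B_0$ with $\unit$ through $u$, so that $\mu_{0,i}$ and $\mu_{i,0}$ are identity morphisms.

\subsection{Frobenius forms} \label{sec:forms}

\begin{definition}[$\Delta$, $\ep$, $\nu$]
Take an algebra $(A,m,u)$ in $\C$.
\begin{enumerate}
\item $A$ is {\it Frobenius} if it has a coalgebra structure $(\Delta,\ep)$ that satisfies the {\it Frobenius law}, $(m\otimes\id)(\id\otimes\Delta)=\Delta m=(\id\otimes m)(\Delta\otimes\id)$.

\smallskip

\item A morphism $\nu:A\to\unit$ is {\it nondegenerate} if, for every $f:X\to A$, each of the equations $\nu m(f\otimes\id_A)=0$ and $\nu m(\id_A\otimes f)=0$ forces $f=0$.
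\end{enumerate}
\end{definition}

\begin{proposition} \cite[Proposition~8]{FS} \label{prop:FS}
Let $A$ be an algebra in a rigid monoidal category. Suppose that $\kappa:A\otimes A\to\unit$ satisfies $\kappa(m\otimes\id_A)=\kappa(\id_A\otimes m)$, and that
\[
\Phi:=(\kappa\otimes\id_{A^*})(\id_A\otimes\coev_A):A\to A^*
\]
is invertible. Then $A$ is Frobenius. \qed
\end{proposition}

\begin{lemma} \label{lem:criterion}
An algebra $A$ in $\C$ with a nondegenerate morphism $\nu:A\to\unit$ is Frobenius.
\end{lemma}

\begin{proof}
Take $\kappa:=\nu m$ above, so that $\nu m=\ev_A(\Phi\otimes\id_A)$. Since $m$ is associative and $\C$ is abelian, it suffices to show that $\Phi$ is monic and epic. If $\Phi f=0$, then $\nu m(f\otimes\id_A)=0$, so $f=0$. Next, suppose that $h\Phi=0$ for some $h:A^*\to Z$. Let $f:{}^*\!Z\to A$ be the mate of $h$, defined by $\ev_A(\id_{A^*}\otimes f)=\ev'_Z(h\otimes\id)$, where $\ev'_Z:Z\otimes{}^*\!Z\to\unit$ is the evaluation. Then $\nu m(\id_A\otimes f)=\ev'_Z(h\Phi\otimes\id)=0$. So $f=0$, and hence $h=0$.
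\end{proof}


\section{Filtered Frobenius algebras in rigid monoidal categories} \label{sec:main}

Here we prove one lemma on graded algebras [Section~\ref{sec:graded}], deduce the main theorem [Section~\ref{sec:proof}], and comment on the role of the unit object [Section~\ref{sec:unit}].

\subsection{Frobenius graded algebras} \label{sec:graded}

\begin{notation}[$q_{i,j}$, $\ep_d$, $p_{i,j}$] \label{not:q}
Let $B=\bigoplus_{i=0}^nB_i$ be as in Definition~\ref{def:filt}, and suppose that it has a Frobenius structure $(\Delta,\ep)$. Put $q:=\Delta u$. Denote the components of $q$, $\ep$ and $\ep\mu$ by
\[
q_{i,j}:\unit\to B_i\otimes B_j,\qquad
\ep_d:B_d\to\unit,\qquad
p_{i,j}=\ep_{i+j}\,\mu_{i,j}:B_i\otimes B_j\to\unit.
\]
They vanish when an index is negative. The index $d$ always runs over $0,\dots,n$.
\end{notation}

Inserting the unit into the Frobenius law gives
\begin{equation} \label{eq:frob}
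(\mu\otimes\id_B)(\id_B\otimes q)=\Delta=(\id_B\otimes\mu)(q\otimes\id_B).
\end{equation}

\begin{lemma} \label{lem:graded}
If $B$ is connected, then there are orthogonal idempotents $e_0,\dots,e_n$ in $\End(\unit)$, with sum $\id_\unit$, such that for all $i$ and $d$:
\begin{align}
e_d\otimes\id_{B_i}&=(p_{i,d-i}\otimes\id_{B_i})(\id_{B_i}\otimes q_{d-i,i}), \tag{L}\label{eq:L}\\
\id_{B_i}\otimes e_d&=(\id_{B_i}\otimes p_{d-i,i})(q_{i,d-i}\otimes\id_{B_i}). \tag{R}\label{eq:R}
\end{align}
In particular, both morphisms are zero when $i>d$.
\end{lemma}

\begin{proof}
Since $B_0=\unit$, the components $B_i\to B_d\otimes B_i$ and $B_i\to B_i\otimes B_d$ of \eqref{eq:frob} read
\begin{align*}
q_{d,0}\otimes\id_{B_i}&=(\mu_{i,d-i}\otimes\id_{B_i})(\id_{B_i}\otimes q_{d-i,i}),\\
\id_{B_i}\otimes q_{0,d}&=(\id_{B_i}\otimes\mu_{d-i,i})(q_{i,d-i}\otimes\id_{B_i}).
\end{align*}
Apply $\ep_d$ to the factor $B_d$. This yields \eqref{eq:L} for $e_d:=\ep_d\,q_{d,0}$, and \eqref{eq:R} for $e'_d:=\ep_d\,q_{0,d}$. The degree $0$ part of $(\ep\otimes\id)q=u=(\id\otimes\ep)q$ says that $\sum_d e_d=\id_\unit=\sum_d e'_d$.

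If $c>d$, then $e_d\otimes\id_{B_c}=0$ by \eqref{eq:L}, and $e'_c$ factors through $B_c$; so $e_de'_c=e_d\otimes e'_c=0$. If $c<d$, then $\id_{B_d}\otimes e'_c=0$ by \eqref{eq:R}, and $e_d$ factors through $B_d$; so again $e_de'_c=0$. Summing over one index at a time, we get $e_d=e_de'_d=e'_d$. Thus the two families coincide and consist of orthogonal idempotents.
\end{proof}

\subsection{Main result} \label{sec:proof}

\begin{theorem} \label{thm:main}
Let $A$ be a connected algebra in $\C$ with a finite monic filtration. If $B=\gr(A)$ is Frobenius, then $A$ is Frobenius.
\end{theorem}

\begin{proof}
Take $e_0,\dots,e_n$ from Lemma~\ref{lem:graded}. For $i>d$, the endomorphism $e_d\otimes\id_A$ induces zero on $B_i$, so it sends $F_i$ into $F_{i-1}$. Being idempotent, it therefore factors through a morphism $\rho_d:A\to F_d$. Define
\[
\nu:=\textstyle\sum_d\ep_d\,\pi_d\,\rho_d:A\to\unit.
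\]
By orthogonality, $e_d\,\nu=\nu(e_d\otimes\id_A)=\ep_d\,\pi_d\,\rho_d$, and this restricts to $e_d\,\ep_d\,\pi_d$ on $F_d$. With \eqref{eq:mu}, we obtain
\begin{equation} \label{eq:leading}
e_d\,\nu\,m|_{F_i\otimes F_j}=e_d\,p_{i,j}\,(\pi_i\otimes\pi_j)\qquad\text{whenever } i+j=d.
\end{equation}

By Lemma~\ref{lem:criterion}, it suffices to show that $\nu$ is nondegenerate. Take $f:X\to A$ with $\nu m(f\otimes\id_A)=0$. Suppose that $f$ factors through $F_i$, as it does for $i=n$, and let $\bar f:=\pi_if:X\to B_i$ be its leading term. Since $\id_X\otimes\pi_{d-i}$ is epic, \eqref{eq:leading} gives
\[
e_d\,p_{i,d-i}\,(\bar f\otimes\id_{B_{d-i}})=0\qquad\text{for every } d.
\]
Now \eqref{eq:L} and $e_d=e_d^2$ give
\[
e_d\otimes\bar f=\bigl(e_d\,p_{i,d-i}\,(\bar f\otimes\id_{B_{d-i}})\otimes\id_{B_i}\bigr)(\id_X\otimes q_{d-i,i})=0.
\]
Summing over $d$ yields $\bar f=0$, so $f$ factors through $F_{i-1}$. By descending induction, $f$ factors through $F_{-1}=0$.

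If instead $\nu m(\id_A\otimes f)=0$, then \eqref{eq:leading} gives $e_d\,p_{d-i,i}\,(\id_{B_{d-i}}\otimes\bar f)=0$. So $\bar f\otimes e_d=0$ by \eqref{eq:R}, and the same induction shows that $f=0$.
\end{proof}

\subsection{On the unit object} \label{sec:unit}

\begin{remark}
Suppose that $\End(\unit)$ has no idempotents other than $0$ and $\id_\unit$, as in a tensor category, and choose $n$ with $B_n\neq0$. Then one $e_d$ is the identity, and $d=n$ by the last assertion of Lemma~\ref{lem:graded}. So $\nu=\ep_n\pi_n$ is the top-degree form used in \cite{WY}.
\end{remark}

In general, the top degree is not enough.

\begin{example} \label{ex:unit}
In $\C=\Vect\times\Vect$, filter $A=(\kk[x]/(x^2),\,\kk)$ by the degree in $x$. Then $A\cong\gr(A)$ is connected and Frobenius, and $n=1$. However, $B_1=(\kk,0)$ is not isomorphic to $\unit=(\kk,\kk)$, and every form that factors through $B_1$ kills the ideal $(0,\kk)$. Thus \cite[Lemma~6.3]{WY}, which identifies $B_n$ with $\unit$, requires a hypothesis on $\unit$. Theorem~\ref{thm:main} requires none. In this example, $e_0=(0,1)$ and $e_1=(1,0)$.
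\end{example}


\section{Application: On filtered algebras that are not connected} \label{sec:general}

We now prove Theorem~\ref{thm:general-intro}. The method is the same, but the idempotents lie in the ring $\Hom(\unit,B_0)$, which need not be commutative. We first make a triangular family of elements orthogonal.

\begin{lemma} \label{lem:ring}
Let $a_0,\dots,a_n$ be elements of a ring $R$ with $\sum_d a_d=1$, and with $a_da_c=0$ for $c<d$. Then there are orthogonal idempotents $e_0,\dots,e_n\in R$ with $\sum_d e_d=1$ and $e_da_d=e_d$.
\end{lemma}

\begin{proof}
Consider the left ideals $L_d:=\{x\in R: xa_c=0\text{ for all }c<d\}$. We have $L_0=R$, $L_{n+1}=0$, and $a_d\in L_d$. If $x\in L_d$, then $xa_d\in L_d$ and $x-xa_d=\sum_{c>d}xa_c\in L_{d+1}$. So right multiplication by $a_d$ is an idempotent endomorphism of $L_d$ with kernel $L_{d+1}$. Hence $R=\bigoplus_dL_da_d$ as a left module, and we take the $e_d$ to be the components of $1$.
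\end{proof}

\begin{notation}[$R$, $\ell_x$]
Retain Notation~\ref{not:q}, and extend $\ep_d$ by zero to $B$. The group $\Hom(\unit,B)$ is a graded ring under $xy:=\mu(x\otimes y)$, with degree $0$ part $R:=\Hom(\unit,B_0)$. For $x\in\Hom(\unit,B)$, put $\ell_x:=\mu(x\otimes\id_B)$. Then $\ell_x\ell_y=\ell_{xy}$ and $\ell_x\,\mu=\mu(\ell_x\otimes\id_B)$.
\end{notation}

\begin{lemma} \label{lem:graded2}
There are orthogonal idempotents $e_0,\dots,e_n\in R$, with sum $1$, such that $\ell_{e_d}$ vanishes on $B_i$ for $i>d$, and such that $\ep':=\sum_d\ep_d\,\ell_{e_d}:B\to\unit$ is nondegenerate.
\end{lemma}

\begin{proof}
Put $a_d:=(\ep_d\otimes\id_{B_0})q_{d,0}\in R$. Then $\sum_da_d=1$, because $(\ep\otimes\id)q=u$. Applying $\ep_d\otimes\id$ to the component $B_i\to B_d\otimes B_i$ of \eqref{eq:frob} gives
\[
\ell_{a_d}|_{B_i}=(p_{i,d-i}\otimes\id_{B_i})(\id_{B_i}\otimes q_{d-i,i}).
\]
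So $\ell_{a_d}$ vanishes on $B_i$ for $i>d$, and the case $i=0$ gives
\begin{equation} \label{eq:ax}
a_d\,x=(\ep_d\,\ell_x\otimes\id_{B_0})\,q_{d,0}\qquad\text{for } x\in R.
\end{equation}
These two facts imply that $a_da_c=0$ for $c<d$. Take $e_0,\dots,e_n$ from Lemma~\ref{lem:ring}. Then $\ell_{e_d}=\ell_{e_d}\ell_{a_d}$ vanishes on $B_i$ for $i>d$.

Next, put $z:=(\ep'\otimes\id_B)q\in\Hom(\unit,B)$. By \eqref{eq:frob}, we have $\ep\,\ell_z=(\ep'\otimes\ep)\Delta=\ep'$. By \eqref{eq:ax}, the degree $0$ part of $z$ is $z_0=\sum_da_de_d$. Now $e_cz_0e_d=e_ca_de_d$. This equals $e_d$ if $c=d$, and it equals $e_ca_ca_de_d=0$ if $c>d$. So $z_0-1$ lies in $\sum_{c<d}e_cRe_d$, and is nilpotent. Thus $z_0$ is invertible. Since the positive-degree part of $\Hom(\unit,B)$ is a nilpotent ideal, $z$ is invertible as well.

Lastly, \eqref{eq:frob} and the counit axiom give $(\ep\mu\otimes\id)(\id\otimes q)=\id_B=(\id\otimes\ep\mu)(q\otimes\id)$, so $\ep$ is nondegenerate. As $\ep'\mu=\ep\mu(\ell_z\otimes\id_B)$ with $\ell_z$ invertible, $\ep'$ is nondegenerate too.
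\end{proof}

\begin{theorem} \label{thm:general}
Let $A$ be any algebra in $\C$ with a finite monic filtration. If $B=\gr(A)$ is Frobenius, then $A$ is Frobenius.
\end{theorem}

\begin{proof}
Take $e_d$ and $\ep'$ from Lemma~\ref{lem:graded2}. Since $B_0=F_0$ is a subalgebra of $A$, the morphisms $\lambda_d:=m(e_d\otimes\id_A)$ are orthogonal idempotent endomorphisms of $A$ with sum $\id_A$. They satisfy $\lambda_d\,m=m(\lambda_d\otimes\id_A)$, preserve the filtration, and induce $\ell_{e_d}$ on $B$. As $\ell_{e_d}$ vanishes on $B_i$ for $i>d$, the idempotent $\lambda_d$ factors through a morphism $\rho_d:A\to F_d$. We show that $\nu:=\sum_d\ep_d\,\pi_d\,\rho_d$ is nondegenerate; Lemma~\ref{lem:criterion} then applies.

\smallskip

First, take $f:X\to A$ with $\nu m(\id_A\otimes f)=0$, and suppose that $f$ factors through $F_j$. Then $\ep_d\,\pi_d\,\rho_d\,m(\id_A\otimes f)=\nu m(\lambda_d\otimes f)=0$. Restricting to $F_{d-j}\otimes X$ and using \eqref{eq:mu}, we find that $\ep_d\,\ell_{e_d}\,\mu(\id_B\otimes\pi_jf)$ vanishes on $B_{d-j}\otimes X$. It vanishes on the other summands for degree reasons. Summing over $d$ gives $\ep'\mu(\id_B\otimes\pi_jf)=0$, so $\pi_jf=0$. By descending induction on $j$, we get $f=0$.

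\smallskip

Second, take $f:X\to A$ with $\nu m(f\otimes\id_A)=0$. Suppose that $\lambda_df$ factors through $F_{d-j}$ for every $d$, as it does for $j=0$. Put $\xi_d:=\pi_{d-j}\,\lambda_df$ and $\xi:=\sum_d\xi_d:X\to B$. Then $\ell_{e_d}\,\xi=\xi_d$, so
\[
\ep'\mu(\xi\otimes\id_B)=\textstyle\sum_d\ep_d\,\mu(\xi_d\otimes\id_B).
\]
For degree reasons, this morphism vanishes on $X\otimes B_k$ for $k\neq j$. By \eqref{eq:mu}, its composite with the epimorphism $\id_X\otimes\pi_j$ is
\[
\textstyle\sum_d\ep_d\,\pi_d\,m_{d-j,j}(\lambda_df\otimes\id_{F_j})=\nu m(f\otimes\id_A)|_{X\otimes F_j}=0.
\]
So it vanishes on $X\otimes B_j$ as well. Hence $\xi=0$, each $\xi_d=\ell_{e_d}\,\xi$ is zero, and each $\lambda_df$ factors through $F_{d-j-1}$. By induction we reach $j=n+1$, and so $f=\sum_d\lambda_df=0$.
\end{proof}


\end{document}
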